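# Divisors on locally conformally Kähler manifolds obtained from partial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally conformally Kähler (LCK) manifold $M$ has a Kähler covering $\tilde M$ whose deck transformations are homotheties. Much is known about $M$ when $\tilde M$ has an automorphic Kähler potential, but in general there is no such potential. We show that every compact strict LCK manifold of dimension $n\geq 3$ has a *partial potential*, that is, a negative automorphic function of weight $2-n$ whose complex Hessian has non-negative trace on every complex hyperplane. This trace can be made strictly positive, unless there is a plurisubharmonic function of the same kind. Outside this exceptional case, we prove that every compactly supported integral class of degree two on $\tilde M$ is represented by a divisor which does not reach infinity. This is a higher-dimensional counterpart of the construction of divisors in the proof of the global spherical shell conjecture.

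## 1. Introduction

### 1.1. Constructions of divisors

**Definition 1.1:** A **strict LCK manifold** is a compact connected complex manifold $M$ with a connected Galois covering $\tilde M$ and a Kähler form $\omega$ on $\tilde M$, such that the deck group $\Gamma\neq 1$ acts by $\gamma^*\omega=\chi(\gamma)\omega$ for an injective character $\chi:\Gamma\to\mathbb R^{>0}$. The **rank** of $M$ is the rank of the free abelian group $\Gamma$.

Ornea and Verbitsky [OV2] described the LCK metrics with potential by means of pseudoconvex shells in algebraic cones. A general LCK manifold comes with no cone and no holomorphic functions. A first step towards classifying such manifolds is to find subvarieties on them.

For surfaces, this was the main difficulty in the global spherical shell conjecture. By [DOT], one has to produce $b_2$ rational curves on a minimal surface of class VII. The recent proof [Op], see also [Li], begins by representing compactly supported classes on the cyclic covering by divisors which avoid one end. It uses Donaldson's diagonalization theorem and the Riemann–Roch formula for surfaces, so it is specific to dimension two.

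In this paper we construct such divisors on LCK manifolds of any dimension $n\geq3$ and any rank. The method is different: the Hodge index theorem provides a substitute for the missing potential, and this substitute serves as a weight for the $\bar\partial$-operator.

### 1.2. LCK manifolds and their Green functions

From now on, $M$ is a strict LCK manifold of dimension $n\geq 3$.

**Definition 1.2:** A form or current $\xi$ on $\tilde M$ has **weight** $a$ if $\gamma^*\xi=\chi(\gamma)^{a/2}\xi$ for all $\gamma\in\Gamma$.

Thus $\omega$ has weight $2$. We fix a smooth function $r>0$ of weight $1$. On the classical Hopf manifold one can take $r=|z|$.

**Definition 1.3:** A **critical Green function** is a negative plurisubharmonic function of weight $2-n$ on $\tilde M$, not identically $-\infty$.

Its existence depends only on the complex structure and on $\chi$. It does not exist on manifolds with potential, on LCK Oeljeklaus–Toma manifolds of dimension at least $4$, or when the Lee class is large; see §3.5.

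**Definition 1.4:** A divisor on $\tilde M$, that is, a locally finite integral combination of irreducible hypersurfaces, is **bounded** if $r$ is bounded above on its support. An irreducible divisor of $M$ is **Lee-exact** if it is the image of a compact irreducible divisor of $\tilde M$.

The main result is a Lefschetz theorem with compact supports. No assumption is made on the Hodge type of the class.

**Theorem 1.5:** *Assume that $M$ has no critical Green function. Then every class in the image of $H^2_c(\tilde M,\mathbb Z)\to H^2(\tilde M,\mathbb R)$ is the class of a bounded divisor. If $M$ has rank one, this divisor can be chosen of finite volume.*

Let $\beta_k$ be the $k$-th Novikov Betti number, that is, the rank of $H_k(\tilde M,\mathbb Q)$ over $\mathbb Q[\Gamma]$. It takes the place of $b_k$ in the count of divisors.

**Corollary 1.6:** *Assume that $M$ has no critical Green function.*

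1. *If $\beta_2>0$, then $\tilde M$ contains a non-zero bounded divisor. This applies to threefolds of positive Euler characteristic.*
2. *$M$ has at most $\beta_2$ Lee-exact divisors. If it has fewer, then $\tilde M$ contains a non-compact irreducible bounded divisor.*
3. *Suppose that $M$ has rank one and $\tilde M$ has a continuous positive plurisubharmonic function of positive weight. Then $M$ has exactly $\beta_2$ Lee-exact divisors.*

The level sets of the function in (3) are weakly pseudoconvex analogues of the shells of [OV2].

These results fall short of a classification. We do not construct a shell, we prove compactness of the components only in case (3), and we do not decide whether Theorem 1.5 holds in the presence of a critical Green function.

### 1.3. Survey of literature

For LCK geometry see [OV1, OV3]. Green functions on coverings of class VII surfaces were studied by Dloussky and Oeljeklaus [DO] and by Brunella [Br]. The closest earlier result is the construction of divisors in [Op]. From there we take the idea of working with compactly supported Chern classes and applying to them the Fourier transform of Taubes [Ta].

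The combination of the Hodge index theorem with Hahn–Banach duality goes back to the work of Buchdahl [Bu] and Lamari [La] on surfaces. Partial potentials are $(n-1)$-plurisubharmonic in the sense of Harvey and Lawson; see [TW]. Lemma 3.1 is a generic vanishing statement in the spirit of [GL]. The smoothing in §2.3 starts from the Riemannian convolution of Greene and Wu [GW]. The slicing argument in §3.3 follows an idea of Uhlenbeck and Yau [UY] and rests on a theorem of Shiffman.

## 2. Partial potentials

### 2.1. The Laplacian on automorphic functions

We write $dd^c=i\partial\bar\partial$ and $\Delta=\operatorname{tr}dd^c$. Traces, norms and volumes are taken with respect to $\omega$. The operator $\Delta$ lowers weights by $2$. Forms of weight $0$ descend to $M$, where Stokes' theorem applies.

The metric $r^{-2}\omega$ is lifted from $M$, so it is complete. Hence there are compactly supported functions $0\le\kappa_R\le1$, equal to $1$ on compact sets exhausting $\tilde M$ as $R\to\infty$, such that
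$$|d\kappa_R|\le \frac{C}{Rr}.\tag{2.1}$$

By Gauduchon's theorem [Ga], there is a function $G>0$ of weight $2-2n$ with $dd^c(G\omega^{n-1})=0$. In other words, $G$ is harmonic. It is not constant, because $\chi\ne1$.

**Lemma 2.1:** *Let $2-2n<a<0$. Then $\Delta$ is a bijection from smooth functions of weight $a$ to smooth functions of weight $a-2$. A non-zero subharmonic function of weight $a$ is negative.*

**Proof:** The function $u=G^{a/(2-2n)}$ has weight $a$, and is superharmonic but not harmonic. Let $\varphi$ be subharmonic of weight $a$, and suppose that $c=\max_M\varphi/u\ge0$. By the maximum principle $\varphi=cu$, which forces $c=0$. This proves the second assertion and injectivity. A scalar elliptic operator of this type on $M$ has index zero, so $\Delta$ is bijective. ∎

For such $a$, let $h_a>0$ be the function of weight $a$ with $\Delta h_a=-r^{a-2}$. It is comparable to $r^a$, and $|dh_a|\le Cr^{a-1}$. We shall use $a=2-n$, $-2$ and $-n$. All three lie in the required interval because $n\ge3$.

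### 2.2. Existence of partial potentials

**Definition 2.2:** For real $(1,1)$-forms or currents we write $\alpha\succeq\beta$ if $(\alpha-\beta)\wedge\omega^{n-2}$ is positive. A **partial potential** is a negative subharmonic function $\psi\in L^1_{loc}(\tilde M)$ of weight $2-n$ with $dd^c\psi\succeq0$. It is **strict** if $dd^c\psi\succeq c\,r^{-n}\omega$ for some $c>0$.

For a form, $\alpha\succeq0$ means that the sum of any $n-1$ eigenvalues of $\alpha$ is non-negative. In particular $\operatorname{tr}\alpha\geq0$. A current $\alpha\succeq0$ has measure coefficients, since multiplication by $\omega^{n-2}$ is an isomorphism from $(1,1)$-forms to $(n-1,n-1)$-forms.

**Theorem 2.3:** *Every strict LCK manifold of dimension $n\ge3$ has a strict partial potential or a critical Green function. In particular, it has a partial potential.*

**Proof:** Let $T$ be a smooth real $(1,1)$-form of weight $2-n$. By Lemma 2.1,
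$$T=dd^c\varphi+T_0,\qquad \operatorname{tr}T_0=0,$$
with $\varphi$ of weight $2-n$. The form $T^2\wedge\omega^{n-2}$ has weight $0$. Write $T^2=2\,dd^c\varphi\wedge T-(dd^c\varphi)^2+T_0^2$. Stokes' theorem and the pointwise Hodge–Riemann relation give
$$\int_M T^2\wedge\omega^{n-2}=2\int_M\varphi\, dd^cT\wedge\omega^{n-2}-c_n\int_M|T_0|^2\omega^n,\qquad c_n>0.\tag{2.2}$$

Put $m=r^{-n-2}\omega^n$, and define a function $P(T)$ on $M$ and a number $\mu(T)$ by
$$dd^cT\wedge\omega^{n-2}=-P(T)\,m,\qquad \mu(T)=\int_M h_{-n}\operatorname{tr}T\;\omega^n=-\int_M\varphi\, m .$$
Suppose that $T\ge0$ and $P(T)\le1$. Then $\varphi\le0$, and the left side of (2.2) is non-negative. Therefore
$$c_n\int_M|T_0|^2\omega^n\le2\mu(T).\tag{2.3}$$

Assume first that there are such forms $T_j$ with $\mu_j=\mu(T_j)\to\infty$. The functions $\varphi_j/\mu_j$ are negative and subharmonic, and their integral against $m$ is $-1$. A subsequence converges in $L^1$ to a non-zero subharmonic function of weight $2-n$. By (2.3), $(T_j)_0/\mu_j\to0$ in $L^2$. Hence the limit is plurisubharmonic, and it is a critical Green function.

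Otherwise there is $K>0$ such that $\mu(T)<K$ for all these $T$. Then the convex set $\{P(T): T\ge0,\ \mu(T)=K\}$ does not meet the open convex set $\{g<1\}\subset C^0(M)$. By the Hahn–Banach theorem, there is a probability measure $\nu$ on $M$ with $K\int P(T)\,d\nu\ge\mu(T)$ for all $T\ge0$. The distribution $\psi=-K\nu/m$ has weight $2-n$, and
$$\int_M dd^c\psi\wedge T\wedge\omega^{n-2}\ \ge\ n\int_M h_{-n}\,T\wedge\omega^{n-1}\qquad\text{for all }T\geq0 .$$
Thus $dd^c\psi\succeq n\,h_{-n}\omega$. Taking the trace, we see that $\psi$ is represented by a subharmonic function. It is a strict partial potential. ∎

**Remark 2.4:** A strict partial potential may have to be singular: by the maximum principle, it cannot be smooth near a compact divisor. The divisors of Theorem 1.5 will be found among its singularities.

### 2.3. Smoothing

Since the singularities of $\psi$ cannot be removed, we smooth $e^\psi$ instead.

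**Lemma 2.5:** *Let $\psi\le0$ be a subharmonic function on a Kähler manifold, with $dd^c\psi\succeq\beta$ for a smooth form $\beta$. Let $\Omega$ be a relatively compact open set and $\varepsilon>0$. Then there is a smooth function $V$ near $\bar\Omega$ such that $c\,e^\psi\le V\le1$, where $c>0$ depends only on $n$, and*
$$(V+\delta)\,dd^c\log(V+\delta)\succeq V\beta-\varepsilon\omega\qquad\text{for all }\delta\ge\varepsilon.\tag{2.4}$$

**Proof:** Put $W=e^\psi$. For a smooth $(1,0)$-form $\xi$ let
$$Q_\xi(W)=dd^cW-i\xi\wedge\bar\partial W-i\partial W\wedge\bar\xi+W\,i\xi\wedge\bar\xi .$$
We claim that $Q_\xi(W)\succeq W\beta$ as currents. For smooth $\psi$ this follows from
$$Q_\xi(W)=W\big(dd^c\psi+i(\partial\psi-\xi)\wedge\overline{(\partial\psi-\xi)}\big).$$
In general it suffices to check the inequality after multiplication by $T\wedge\omega^{n-2}$, for each smooth $T>0$. The function $\psi$ is a subsolution of the linear elliptic equation $(dd^cu-\beta)\wedge T\wedge\omega^{n-2}=0$. Smoothing its Riesz measure, we obtain it locally as an $L^1$-limit of smooth subsolutions, uniformly bounded above. The inequality is linear in $W$, so it passes to the limit.

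Fix a smooth radial probability density $\rho$, supported in the open unit ball and positive near $0$. Set
$$W_t(x)=\int_{T_x}W(\exp_x tv)\rho(v)\,dv.$$
For a tensor-valued distribution $S$, define $S_t$ in the same way, using parallel transport along radial geodesics. Write
$$\partial W_t=(\partial W)_t+e_1,\qquad dd^cW_t=(dd^cW)_t+e_2 .$$
The errors $e_1(x)$ and $e_2(x)$ are integrals of $W$ against smooth kernels supported in $B(x,t)$. These kernels annihilate constants, and they vanish for a Euclidean metric. After rescaling $B(x,t)$ to unit size, the metric in normal coordinates is Euclidean up to $O(t^2)$ in every $C^k$ norm. So the kernels are $O(t^{1-2n})$ and $O(t^{-2n})$, respectively. In particular $|e_1|\le Ct$.

Let $b(t)=\sup_{B(x,t)}W$. The function $b(3t)-W$ is non-negative and superharmonic on $B(x,3t)$. The weak Harnack inequality gives
$$|e_2(x)|\le Ct^{-2n}\int_{B(x,t)}\big(b(3t)-W\big)\le C\big(b(3t)-b(t)\big).$$

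Let $V$ be the mean of $W_t$ over $t=3^{-k}t_0$, $k=1,\dots,N$. The bounds for $e_2$ telescope, so the mean of $e_2$ is at most $C/N$, uniformly on $\bar\Omega$. Parallel transport is unitary, so it preserves $\succeq$. Extend a covector $\xi$ at $x$ by radial parallel transport, and average the inequality $Q_\xi(W)\succeq W\beta$. The terms containing $e_1$ are controlled by
$$\pm(i\xi\wedge\bar e_1+ie_1\wedge\bar\xi)\le\varepsilon\, i\xi\wedge\bar\xi+\varepsilon^{-1}ie_1\wedge\bar e_1.$$
For $N$ large and $t_0$ small we obtain, for all $\xi$,
$$Q_\xi(V)+\varepsilon\, i\xi\wedge\bar\xi\succeq V\beta-\varepsilon\omega .$$
The choice $\xi=\partial V/(V+\delta)$ gives (2.4). The bound $V\geq cW$ is the mean value inequality for $W$. ∎

## 3. Divisors on the Kähler covering

### 3.1. Almost holomorphic line bundles

For a character $z\in\operatorname{Hom}(\Gamma,\mathbb C^*)$, let $\mathcal A^{q}_z$ be the space of smooth $(0,q)$-forms $v$ on $\tilde M$ with $\gamma^*v=z(\gamma)v$. The Laplacian $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ maps $\mathcal A^q_z$ to $\mathcal A^q_{z/\chi}$.

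We shall use the fact that a proper analytic subset of the complex torus $\operatorname{Hom}(\Gamma,\mathbb C^*)$ meets each compact torus $\{|z|=\chi^{a}\}$ in a set of measure zero.

**Lemma 3.1:** *The operator $\Box:\mathcal A^q_z\to\mathcal A^q_{z/\chi}$ is invertible for $z$ outside a proper analytic subset.*

**Proof:** These operators form a holomorphic family of elliptic operators of index zero on $M$. It is enough to find one which is injective.

Let $v\ne0$ be a holomorphic $q$-form of weight $a$. Then $\Delta\log|v|\ge-Cr^{-2}$, where $C$ depends only on the curvature of $\omega$. The function $\log|v|$ differs from $\frac{a-q}{2-2n}\log G$ by a function on $M$. Integration against $G\omega^n$ gives
$$\frac{a-q}{2n-2}\int_M\frac{|\partial G|^2}{G}\,\omega^n\ge-C\int_M r^{-2}G\,\omega^n .$$
So $a$ is bounded below. By semicontinuity, the characters of non-zero holomorphic $q$-forms make up a proper analytic subset.

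Choose $z$ with $|z|=\chi^{(q+1-n)/2}$ and $\bar z$ outside this subset. For $v\in\mathcal A^q_z$ the form $\langle\Box v,v\rangle\omega^n$ has weight $0$. By the Kähler identities, its integral over $M$ is $\int_M|\partial v|^2\omega^n$. If $\Box v=0$, then $\bar v$ is holomorphic, and hence zero. ∎

A class in $H^2_c(\tilde M,\mathbb Z)$ is given by a smooth Hermitian line bundle $L$ with a section $\sigma$ which has unit length outside a compact set. We write $\Theta=iF$ for the real curvature form of a unitary connection.

**Proposition 3.2:** *There are unitary connections $\nabla_j$ on $L$, with curvatures $\Theta_j$, such that:*

1. *$\nabla_j\sigma$ has compact support;*
2. *$|\Theta_j|\le Cr^{-n}$ with $C$ independent of $j$, and the $\Theta_j$ are bounded in $C^\infty_{loc}$;*
3. *$\Theta_j^{0,2}\to0$ in $L^2(\tilde M)$.*

**Proof:** Start with any connection satisfying (1). Let $\Theta$ be its curvature and $\xi=\Theta^{0,2}$. This form is $\bar\partial$-closed and compactly supported. For $z$ in the torus $\mathbb T=\{|z|=\chi^{(2-n)/2}\}$ put
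$$\xi_z=\sum_{\gamma}z(\gamma)^{-1}\gamma^*\xi\in\mathcal A^2_z,\qquad\text{so that}\qquad\xi=\int_{\mathbb T}\xi_z\,dz .$$
By Lemma 3.1, on an open set $\mathbb T'\subset\mathbb T$ of full measure $\Box$ is invertible on $\mathcal A^2_{z\chi}$ and on $\mathcal A^3_{z\chi}$. For $z\in\mathbb T'$ the form $\bar\partial\,\Box^{-1}\xi_z$ is killed by $\Box$, so it vanishes. Therefore $a_z=\bar\partial^*\Box^{-1}\xi_z$ satisfies $\bar\partial a_z=\xi_z$ and $\bar\partial^*a_z=0$. The second equation says that $\partial a_z$ is primitive.

The forms $a_z$ need not be bounded in $z$, but their differentials are. Indeed, $\int_M da_z\wedge d\bar a_z\wedge\omega^{n-2}=0$, and the Hodge–Riemann relations give
$$\int_M|\partial a_z|^2\omega^n=\int_M|\xi_z|^2\omega^n .$$
Moreover, $d(\partial a_z)=-d\xi_z$, and $*\partial a_z$ is a constant multiple of $\partial a_z\wedge\omega^{n-2}$. Elliptic estimates for $d+d^*$ bound $da_z$ in $C^\infty_{loc}$, uniformly in $z\in\mathbb T'$. By automorphy, $|da_z|\le Cr^{-n}$.

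For $\zeta\in C_c^\infty(\mathbb T')$ with $0\le\zeta\le1$, put $a=\int\zeta(z)a_z\,dz$. Then $da$ satisfies the same bounds. By Plancherel's formula,
$$\int_{\tilde M}|\xi-\bar\partial a|^2\omega^n=\int_{\mathbb T}(1-\zeta)^2\Big(\int_M|\xi_z|^2\omega^n\Big)dz,$$
which can be made arbitrarily small.

Since $\zeta a_z$ is smooth in $z$, the functions $r^{n-1}|a|$ and $r^n|da|$ decay faster than any power of the distance in the metric $r^{-2}\omega$. By (2.1), $d(\kappa_Ra)\to da$ both in $L^2$ and in the norm $\sup r^n|\cdot|$. Adding $i(\kappa_Ra+\kappa_R\bar a)$ to the connection changes its curvature to $\Theta-d(\kappa_Ra+\kappa_R\bar a)$. It remains to take $\zeta_j\to1$ almost everywhere, and $R_j\to\infty$ sufficiently fast. ∎

### 3.2. Weighted estimates

Let $\Omega\Subset\tilde M$ be a domain with smooth boundary. Let $E$ be a Hermitian line bundle on $\bar\Omega$ with a unitary connection, not necessarily integrable. The Bochner–Kodaira–Nakano identity $\Box=\Box_\partial+[\Theta_E^{1,1},\Lambda]$ still holds. Its proof [De, Ch. VII, §1] uses only the Kähler identities and $\partial\bar\partial+\bar\partial\partial=F^{1,1}$.

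On sections it reads
$$2\Box=\nabla^*\nabla-\operatorname{tr}\Theta_E.\tag{3.1}$$
On compactly supported $(0,1)$-forms $f$ it gives, for any real function $p$,
$$-\Theta_E^{1,1}\succeq p\,\omega\quad\Longrightarrow\quad(n-1)\int p|f|^2\le\|\bar\partial f\|^2+\|\bar\partial^*f\|^2.\tag{3.2}$$

**Lemma 3.3:** *Suppose that $\operatorname{tr}\Theta_E\le0$ and $2-2n<a<0$. The following hold with a constant $C$ independent of $E$ and $\Omega$.*

1. *If a section $\tau$ vanishes on $\partial\Omega$, then $\int r^{a-2}|\tau|^2\le C\int r^a|\bar\partial\tau|^2$.*
2. *Given a smooth section $\sigma$, there is a unique minimizer $s$ of $\|\bar\partial s\|^2$ with $s=\sigma$ on $\partial\Omega$. It is smooth, $\bar\partial^*\bar\partial s=0$, the function $|s|^2$ is subharmonic, and $\int r^a|\bar\partial s|^2\le C\int r^a|\bar\partial\sigma|^2$.*

**Proof:** For $\tau$ vanishing on $\partial\Omega$, put $\mathcal N^2=\int\big(r^a|\nabla\tau|^2+r^{a-2}|\tau|^2\big)$. By (3.1) and $\Delta h_a=-r^{a-2}$,
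$$\operatorname{Re}\big(\bar\partial\tau,\bar\partial(h_a\tau)\big)\ge\frac12\int h_a|\nabla\tau|^2+\frac14\int\langle dh_a,d|\tau|^2\rangle\ge c\,\mathcal N^2.\tag{3.3}$$
The left side is at most $C\mathcal N\big(\int r^a|\bar\partial\tau|^2\big)^{1/2}$. This proves (1).

By (3.1), the Dirichlet problem for $\Box$ is coercive, and its solution $s$ has $|s|^2$ subharmonic. For $\tau=s-\sigma$, the left side of (3.3) equals $-\operatorname{Re}\big(\bar\partial\sigma,\bar\partial(h_a\tau)\big)$. Hence $\mathcal N^2\le C\int r^a|\bar\partial\sigma|^2$, and (2) follows. ∎

### 3.3. Meromorphic limits

We need the following result.

**Theorem 3.4** (Shiffman [Sh1, Sh2]): *Let $u$ be a measurable function on a polydisc. Suppose that, for each coordinate direction, the restriction of $u$ to almost every disc in that direction agrees almost everywhere with a meromorphic function. Then $u$ agrees almost everywhere with a meromorphic function.*

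**Lemma 3.5:** *Let $\psi$ be a partial potential, and let $u_j$ be smooth functions on a coordinate polydisc in $\tilde M$ such that*
$$|u_j|^2e^\psi\le C,\qquad\int|\bar\partial u_j|^2e^\psi\to0 .$$
*Then a subsequence converges almost everywhere to a meromorphic function.*

**Proof:** We may shrink the polydisc. The function $e^{\psi/2}$ is bounded and subharmonic, so it lies in $W^{1,2}_{loc}$. Hence $e^\psi u_j$ and
$$\bar\partial(e^\psi u_j)=e^\psi\bar\partial u_j+2u_je^{\psi/2}\,\bar\partial e^{\psi/2}$$
are bounded in $L^2_{loc}$. By ellipticity and Rellich's theorem, a subsequence of $u_j$ converges almost everywhere to a function $u$.

Fix a coordinate direction. After passing to a further subsequence, the following hold on almost every disc $D$ in this direction:

- $u_j\to u$ and $|u_j|^2e^\psi\le C$ almost everywhere on $D$;
- $\int_D|\bar\partial u_j|^2e^\psi\to0$;
- the Laplacian of $\psi|_D$ is a finite measure.

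The last property follows by mollification and Fatou's lemma, because $dd^c\psi$ has measure coefficients.

Write $\psi|_D=\psi_1-\psi_2$ with $\psi_1,\psi_2$ subharmonic. On a smaller disc $\psi_2$ is bounded above, and $e^{-\psi_1}$ is locally integrable away from finitely many large atoms of $\Delta\psi_1$. So $|p|^2e^{-\psi}$ is integrable there, for a non-zero polynomial $p$ vanishing to high order at these atoms.

Now $pu_j\to pu$ in $L^2$ by dominated convergence, and $\bar\partial(pu_j)\to0$ in $L^1$ by the Cauchy–Schwarz inequality. Thus $pu$ is holomorphic, and Theorem 3.4 applies. ∎

### 3.4. Proofs of the main results

**Proof of Theorem 1.5:** Let $L$, $\sigma$ and $\nabla_j$ be as in Proposition 3.2. We construct almost holomorphic sections of $L$ and of $L^{-1}$ at the same time. Their product will tend to $1$, which prevents the limits from vanishing. Let $\sigma_+=\sigma$, and let $\sigma_-=\bar\sigma$ be the conjugate section of $L^{-1}$.

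Choose a positive multiple $h$ of $h_{2-n}$, and then a constant $B>0$, so that for all $j$
$$-\Delta h\ge|\operatorname{tr}\Theta_j|+n\,r^{-n},\qquad\pm\Theta_j^{1,1}+dd^ch\le B\,r^{-n}\omega .$$
By Theorem 2.3 and our assumption, there is a partial potential $\psi$ with $dd^c\psi\succeq(B+2)r^{-n}\omega$.

Below, $C$ denotes constants independent of all further choices, and $C_j$ denotes constants depending only on $j$.

*Step 1: the weights.* Fix $j$, and large integers $R$ and $N$. Let $\Omega$ be a smoothly bounded domain containing the supports of $\kappa_R$, $\nabla_j\sigma$ and $|\sigma|-1$, chosen independently of $N$. Apply Lemma 2.5 with $\varepsilon=2^{-N}\min(1,\min_{\bar\Omega}r^{-n})$. For $2^{-N}\le\delta\le1$ put
$$w=e^{-h}(V+\delta),\qquad\text{so that}\qquad c\,e^{\psi-h}\le w\le2 .$$
Multiply the metrics of $L^{\pm1}$ by $w$, keeping the operators $\bar\partial_j=\nabla_j^{0,1}$. The new unitary connections have curvatures $\Theta_\pm=\pm\Theta_j-dd^c\log w$. From (2.4) and $\varepsilon\le\delta r^{-n}$ we get
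$$\Delta\log w\ge|\operatorname{tr}\Theta_j|,\qquad-\Theta_\pm^{1,1}\succeq\Big(2-\frac{(B+3)\delta}{V+\delta}\Big)r^{-n}\omega.\tag{3.4}$$
By the first inequality, Lemma 3.3 applies to both bundles, and also to the trivial bundle with metric $w^2$. In what follows, $|\cdot|$ denotes the original metrics.

Let $s_\pm$ be the minimizers with boundary values $\sigma_\pm$. Put $f_\pm=\bar\partial_js_\pm$ and $|f|^2=|f_+|^2+|f_-|^2$. Since $\bar\partial_j\sigma_\pm$ have compact support, Lemma 3.3 (2) and the maximum principle give
$$|s_\pm|^2w\le2,\qquad\int_\Omega(r^{-2}+r^{-n})|f|^2w\le C_j.\tag{3.5}$$

*Step 2: the choice of $\delta$.* Let $\mathcal E(\delta)=\int_\Omega|f|^2w$ be the minimal energy. Comparison with $\sigma_\pm$ shows that $0\le\mathcal E(\delta)\le C_j$. Using the minimizers for $\delta$ as competitors for $\delta/2$, we obtain
$$\mathcal E(\delta/2)\le\mathcal E(\delta)-\frac\delta2\int_\Omega|f|^2e^{-h}.$$
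Sum this over $\delta=1,\frac12,\dots,2^{1-N}$. For at least one of these values, which we now fix,
$$\delta\int_\Omega|f|^2e^{-h}\le C_j/N.\tag{3.6}$$

*Step 3: the sections are almost holomorphic.* We have $\bar\partial^*f_\pm=0$ for the weighted metrics, and $|\bar\partial_jf_\pm|=|\Theta_j^{0,2}|\,|s_\pm|$. Apply (3.2) to $\kappa_Rf_\pm$. By (2.1) and (3.4)–(3.6),
$$\int\kappa_R^2\,r^{-n}|f|^2w\le C\|\Theta_j^{0,2}\|^2_{L^2}+\frac{C_j}{R^2}+\frac{C_j}{N}\max_{\bar\Omega}r^{-n}.\tag{3.7}$$

The function $g=s_+s_--1$ vanishes on $\partial\Omega$, and $|\bar\partial g|^2w^2\le4|f|^2w$. Lemma 3.3 (1) with $a=-n$ gives $\int r^{-n-2}|g|^2w^2\le C_j$. Applying the same lemma to $\kappa_Rg$, we find
$$\int\kappa_R^2\,r^{-n-2}|g|^2w^2\le C\int\kappa_R^2\,r^{-n}|f|^2w+\frac{C_j}{R^2}.\tag{3.8}$$

For each $j$ choose first $R\geq j$ and then $N$, so large that the right sides of (3.7) and (3.8) tend to zero as $j\to\infty$. The resulting sections $s_{\pm,j}$ are defined on an exhausting sequence of domains and satisfy
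$$|s_{\pm,j}|^2\le Ce^{h-\psi}.\tag{3.9}$$
On every compact set,
$$\int|\bar\partial_js_{\pm,j}|^2e^\psi\to0,\qquad\int|s_{+,j}s_{-,j}-1|^2e^{2\psi}\to0.\tag{3.10}$$

*Step 4: the limit.* After passing to a subsequence, $\Theta_j$ converges in $C^\infty_{loc}$ to a closed form $\alpha$ of type $(1,1)$. It has the same periods as the $\Theta_j$, so it represents $2\pi c_1(L)$.

On a small polydisc, choose for each $j$ a unit frame of $L$ which is $\nabla_j$-parallel along rays. In these frames the connection forms converge smoothly. The $(0,1)$-part of the limit is $\bar\partial$-closed, hence equal to $\bar\partial q$ for a smooth function $q$, and $\alpha=2\,dd^c\operatorname{Re}q$.

By (3.9) and (3.10), Lemma 3.5 applies to the functions $e^{\pm q}s_{\pm,j}$. Along a subsequence they converge almost everywhere to meromorphic functions $u_\pm$, and $u_+u_-=1$.

The norms $|s_{+,j}|$ do not depend on the frames. By a diagonal argument, $\log|s_{+,j}|^2$ converges almost everywhere on $\tilde M$ to a function $v$, which is locally $\log|u_+|^2-2\operatorname{Re}q$. By the Poincaré–Lelong formula, the divisors of the local functions $u_+$ glue to a divisor $Y$, and
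$$dd^cv=2\pi[Y]-\alpha,\qquad|v|\le h-\psi+C.$$
In particular, $Y$ represents $c_1(L)$.

*Step 5: the divisor is bounded.* Write $Y=Y_+-Y_-$, with $Y_\pm$ effective and without common components. The function $\pm v-h+\psi$ is bounded above, and it is subharmonic outside $Y_\mp$. Analytic hypersurfaces are polar, so it is subharmonic everywhere. Restricting its Riesz measure to $Y_\mp$, we obtain
$$2\pi[Y_\mp]\wedge\omega^{n-1}\le dd^c\psi\wedge\omega^{n-1}.\tag{3.11}$$

The right side is a measure of weight $n$. For a small fixed $c_0$, its mass in the ball $B(x,c_0r(x))$ is therefore at most $Cr(x)^n$. If $x$ lies on $Y_\mp$, Lelong's inequality bounds the mass of the left side from below by $c\,r(x)^{2n-2}$. The constants are uniform because $M$ is compact. Since $n\geq3$, the function $r$ is bounded on $Y$.

In rank one, a measure of positive weight has finite mass on $\{r\le C\}$. So (3.11) also shows that $Y$ has finite volume. ∎

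**Proof of Corollary 1.6:** We have $H^2_c(\tilde M,\mathbb Q)=H^2(M,\mathbb Q[\Gamma])$. Its equivariant pairing with $H_2(\tilde M,\mathbb Q)$, given by $\sum_\gamma\langle\gamma^*e,c\rangle\gamma$, becomes a perfect pairing of spaces of dimension $\beta_2$ over the fraction field of $\mathbb Q[\Gamma]$.

(1) If $\beta_2>0$, some compactly supported class is non-zero in $H^2(\tilde M,\mathbb R)$, and Theorem 1.5 applies. For a threefold, the Euler characteristic equals $2\beta_2-2\beta_1-\beta_3$.

(2) Suppose that there are fewer than $\beta_2$ Lee-exact divisors. Then some $c\in H_2(\tilde M,\mathbb Q)$ is orthogonal to all compact divisors of $\tilde M$, but not to some $e\in H^2_c(\tilde M,\mathbb Z)$. A bounded divisor representing $e$ must have a non-compact component.

Suppose instead that $E_1,\dots,E_k\subset\tilde M$ are compact irreducible divisors in distinct $\Gamma$-orbits, with $k>\beta_2$. Write $[E_i]=\eta_i+dd^cg_i$, where $\eta_i$ is smooth and both $\eta_i$ and $g_i$ have compact support. For $z\in\mathbb T$ put
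$$\eta_{i,z}=\sum_\gamma z(\gamma)^{-1}\gamma^*\eta_i,\qquad I_{il}(z)=\int_M\eta_{i,z}\wedge\bar\eta_{l,z}\wedge\omega^{n-2}.$$
The classes of the $\eta_i$ in $H^2_c$ are dependent over $\mathbb Q[\Gamma]$. So $\det I(z)=0$ for generic $z$, and hence for all $z\in\mathbb T$.

Take $z=\chi^{(2-n)/2}$. By (2.2), the real symmetric matrix $I(z)$ is negative semidefinite. Its off-diagonal entries are non-negative, being weighted sums of volumes of intersections. Replacing the entries of a null vector by their absolute values, we get a non-zero null vector $(c_i)$ with $c_i\ge0$.

By (2.2) again, $\sum c_i\eta_{i,z}=dd^c\varphi$ with $\varphi$ of weight $2-n$. Thus the positive current $\sum_{i,\gamma} c_i\,z(\gamma)^{-1}\gamma^*[E_i]$ has a potential of weight $2-n$. By Lemma 2.1 this potential is negative, so it is a critical Green function. This is a contradiction.

(3) The given function tends to $0$ as $r\to0$, and its level sets are compact. It attains its maximum on each irreducible bounded divisor, and so it is constant there. Hence such a divisor is compact, and (2) applies. ∎

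### 3.5. Examples

**Example 3.6:** If $M$ is LCK with potential and of rank one, then $\tilde M$ is an open algebraic cone [OV1, OV2]. Negative plurisubharmonic functions on a quasi-projective manifold are constant, so $M$ has no critical Green function.

**Example 3.7:** Let $M$ be an Oeljeklaus–Toma manifold [OT] covered by $\mathbb H^{n-1}\times\mathbb C$. Here
$$\omega=dd^c(r^2+|z|^2),\qquad r^{-2}=y_1\cdots y_{n-1},$$
where the $y_i$ are the imaginary parts of the coordinates on $\mathbb H^{n-1}$.

Average a critical Green function over the compact torus of translations. The result is a negative convex function of $y$, comparable to $-(y_1\cdots y_{n-1})^{(n-2)/2}$. A positive concave function grows at most linearly, so $(n-1)(n-2)\le2$. Thus there is no critical Green function when $n\geq4$. When $n=3$ there is one, namely $-\sqrt{y_1y_2}$.

**Example 3.8:** Suppose that $M$ has LCK structures with characters $\chi$ and $\chi^t$, where $t>\frac{2n-2}{n-2}$. Then the second structure has no critical Green function.

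Indeed, let $\psi$ be one. With respect to the first structure, $-\psi$ is superharmonic of weight $t(2-n)<2-2n$. For some $0<\lambda<1$, the superharmonic function $u=(-\psi)^\lambda$ has weight $2-2n$. Then $\int_M\Delta u\;\omega^n=0$, so $u$ is harmonic. Since $u^{1/\lambda}$ is superharmonic, $u$ is constant, which is impossible.

The conclusions of Theorem 1.5 concerning bounded divisors, and all of Corollary 1.6, do not change when $\chi$ is replaced by a positive power. They therefore hold for every LCK manifold of dimension at least $3$ whose Lee classes on the given ray include two with ratio greater than $4$.
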